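# Demazure flags and affine tensor products: a short proof by the reflection principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakelić and Moura expressed the outer multiplicities of $V(\Lambda_0)\otimes V(\Lambda)$, for a simply laced affine Lie algebra, as sums of maxima of multiplicities in Demazure flags. Their proof rests on Joseph's decomposition theorem for Demazure crystals and on its lift to modules by global bases. We give a proof that uses neither, and consists of one cancellation argument on Littelmann paths. It also shows that the flag multiplicities are monotone and says where the maxima are attained.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra, with Dynkin nodes $I$, dominant weights $P^+$, Weyl group $W$ and longest element $w_0$. Let $\hat{\mathfrak g}$ be its untwisted affine algebra. It has nodes $\hat I=I\sqcup\{0\}$, simple roots $\alpha_i$, coroots $h_i$, Borel subalgebra $\hat{\mathfrak b}$, Weyl group $\widehat W$, integral weights $\hat P$ and dominant integral weights $\hat P^+$. The symbols $c,d,\delta,\Lambda_0$ have their usual meaning. As in [JM], weights take integer values on $d$.

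Let $V(\Phi)$ be the irreducible module of highest weight $\Phi\in\hat P^+$ and level $k=\Phi(c)$. For $\xi\in\widehat W\Phi$, the Demazure module $D(\xi)=U(\hat{\mathfrak b})V(\Phi)_\xi$ is finite-dimensional. Put
$$O_\Phi=\{\xi\in\widehat W\Phi:\ \xi(h_i)\le 0\text{ for all }i\in I\}.$$
For $\xi\in O_\Phi$, the module $D(\xi)$ is stable under the current algebra $\mathfrak g[z]$ and is graded by $d$. It is then also written $D(k,\lambda,r)$, where $\xi=k\Lambda_0+w_0\lambda+r\delta$. The map $\xi\mapsto(\lambda,r)$ is a bijection from $O_\Phi$ onto
$$\Gamma_\Phi=\{(\lambda,r)\in P^+\times\mathbb Z:\ k\Lambda_0+\lambda+r\delta\in\widehat W\Phi\}.$$

A *level-$k$ Demazure flag* of a graded $\mathfrak g[z]$-module $M$ is a finite filtration with quotients of the form $D(k,\lambda,r)$. We write $[M:D(k,\lambda,r)]$ for the number of times a given quotient occurs. If $\mathfrak g$ is simply laced, every $D(\ell,\mu,s)$ has a level-$(\ell+1)$ flag [N, Corollary 4.16]. This gives meaning to the following statement.

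**Theorem 1** (Jakelić–Moura [JM, Theorem 2.5.1]). *Let $\mathfrak g$ be simply laced, and let $\Lambda,\Phi\in\hat P^+$ have levels $\ell\ge0$ and $\ell+1$. Then*
$$[V(\Lambda_0)\otimes V(\Lambda):V(\Phi)]=\sum_{(\lambda,r)\in\Gamma_\Phi}\ \max_{(\mu,s)\in\Gamma_\Lambda}\,[D(\ell,\mu,s):D(\ell+1,\lambda,r)].$$

In the shorter notation, the right side is $\sum_{\xi\in O_\Phi}\max_{\eta\in O_\Lambda}[D(\eta):D(\xi)]$. The condition on the level of $\Phi$ is implicit in [JM]. At any other level, $V(\Phi)$ does not occur in the tensor product, and there are no level-$(\ell+1)$ weights in $\widehat W\Phi$ to sum over.

### Previous work

The only earlier proof I know is the original one; the recent sequel [EM] quotes the theorem from [JM]. Besides the standard crystal descriptions of tensor products and Demazure characters, that proof uses three ingredients:

1. Joseph's theorem that a highest weight element tensored with a Demazure crystal is a disjoint union of Demazure crystals [J1, Theorem 2.11].
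2. The lift of this decomposition to modules by global bases [J2, Corollary 5.10].
3. The construction inside Naoi's proof [N], which matches these Demazure crystals with the quotients of a flag.

Versions of the first ingredient are also due to Littelmann [L3, Theorem 9(b)] and to Lakshmibai, Littelmann and Magyar [LLM, Proposition 12]. See [Ko, S] for extensions, and [Ka] for a different, homological proof that the flags exist.

The maximum in Theorem 1 needs one more fact: $[D(\eta):D(\xi)]$ weakly increases with $\eta$. In [JM, §3.4] this is deduced from the inclusions between Demazure modules, but inclusion alone does not suffice. For example, if $k>0$ then $D(k\Lambda_0)\subset D(w_0s_0\,k\Lambda_0)$. The smaller module has multiplicity $1$ in its own level-$k$ flag and multiplicity $0$ in that of the larger one.

### What is new

We prove Theorem 1, including this monotonicity, without ingredients 1–3. The tools are Demazure's character formula and the basic properties of Littelmann's paths. The existence of flags is used only to read the right side of the theorem in terms of characters.

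To each dominant path $\pi$ we attach an explicit weight $\xi(\pi)$ **that does not depend on $\eta$**, and we prove
$$[D(\eta):D(\xi)]=\#\{\pi\text{ dominant}:\ \xi(\pi)=\xi,\ \iota(\pi)\preceq\eta\}.\tag{1}$$
Here $\iota(\pi)$ is the initial direction of $\pi$. Taking the maximum over $\eta$ removes the last condition. Summing over $\xi$ then gives Littelmann's count of the outer multiplicity.

The character identity behind (1) is a form of ingredient 1 that is uniform in $\eta$, and the idea of recording the walls met by a dominant path comes from [L3, LLM]. The contribution here is a direct proof of that identity, in which no set of paths has to be identified with a Demazure crystal. The cancellation is the classical reflection principle, as used in [GZ] and in Littelmann's work [L1, L2].

## 2. Standard tools

### Demazure operators

On $\mathbb Z[\hat P]$ define
$$T_iF=\frac{F-e^{-\alpha_i}s_iF}{1-e^{-\alpha_i}}\qquad(i\in\hat I).$$
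The element $T_iF$ is $s_i$-invariant, and $T_i$ fixes $s_i$-invariant elements, so $T_i^2=T_i$. The $T_i$ also satisfy the braid relations. Hence a reduced word for $w$ defines an operator $T_w$, and every product of the $T_i$ equals some $T_w$. Demazure's character formula [Ku, §8.2] says
$$\operatorname{ch}D(w\Phi)=T_we^\Phi\qquad(\Phi\in\hat P^+,\ w\in\widehat W).\tag{2}$$

For $J\subsetneq\hat I$, let $T_J$ be the operator of the longest element of the finite group $\langle s_j:j\in J\rangle$. That element has a reduced word beginning with any given $j\in J$, and one ending with it. Therefore
$$T_jT_J=T_J=T_JT_j\qquad(j\in J).\tag{3}$$

### Paths

Fix $\Lambda\in\hat P^+$ of level $\ell$, and let $\preceq$ be the Bruhat order on $\widehat W\Lambda$, with least element $\Lambda$. Let $B$ be the set of Lakshmibai–Seshadri paths of shape $\Lambda$, **translated to start at $\Lambda_0$**. Its elements are continuous piecewise linear maps $\pi:[0,1]\to\hat P\otimes\mathbb R$ with $\pi(0)=\Lambda_0$, with $\pi(1)\in\hat P$, and with velocities in $\widehat W\Lambda$.

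Write $\iota(\pi)$ for the initial velocity, and put $\pi_i(t)=\pi(t)(h_i)$. A path is *dominant* on an interval if all the $\pi_i$ are nonnegative there. Put
$$B^+=\{\pi\in B\text{ dominant on }[0,1]\},\qquad B_\eta=\{\pi\in B:\iota(\pi)\preceq\eta\},\qquad \chi(A)=\sum_{\pi\in A}e^{\pi(1)}.$$

We need only the following three facts from [L1] (see also [L2]).

**(P1) Root operators.** For $\pi\in B$ and $i\in\hat I$, the minimum $q$ of $\pi_i$ is an integer. There are mutually inverse, partially defined maps $e_i,f_i$ from $B$ to $B$ with these properties.

- The path $f_i\pi$ is defined exactly when $\pi_i(1)>q$. It agrees with $\pi$ up to the last time at which $\pi_i=q$. Its $i$-th minimum is $q-1$ and its endpoint is $\pi(1)-\alpha_i$.
- The path $e_i\pi$ is defined exactly when $\pi_i(0)>q$. It agrees with $\pi$ on every interval $[0,t]$ on which $\pi_i\ge q+1$. Its $i$-th minimum is $q+1$ and its endpoint is $\pi(1)+\alpha_i$.

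**(P2) Characters.** For $\eta=w\Lambda$, the set $B_\eta$ is finite and $\chi(B_\eta)=e^{\Lambda_0}T_we^\Lambda=e^{\Lambda_0}\operatorname{ch}D(\eta)$.

**(P3) Littlewood–Richardson rule.** The finite number $[V(\Lambda_0)\otimes V(\Lambda):V(\Phi)]$ equals the number of $\pi\in B^+$ with $\pi(1)=\Phi$.

## 3. The proof

### The reflection principle

For $\gamma\in B$ and $0<t\le1$, let $[\gamma]_t$ be the set of paths in $B$ that agree with $\gamma$ on $[0,t]$. These paths share their initial velocity. So $[\gamma]_t$ is finite, and it lies in $B_\eta$ whenever $\gamma$ does.

**Lemma 2.** *Suppose that $m=\gamma_i(t)$ is an integer and that $\gamma_i\ge m$ on $[0,t]$. Then $F=\chi([\gamma]_t)$ satisfies $e^{m\alpha_i}s_iF=F$. In particular, $T_iF=F$ if $m=0$, and $T_iF=0$ if $m=-1$.*

*Proof.* Let $\pi\in[\gamma]_t$ and $q=\min\pi_i\le m$. This minimum is attained at some time $\ge t$, so $f_i\pi\in[\gamma]_t$ whenever it is defined. If $q<m$, then $\pi_i\ge q+1$ on $[0,t]$, so $e_i\pi$ is defined and lies in $[\gamma]_t$.

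Hence $[\gamma]_t$ is a disjoint union of strings $\pi,f_i\pi,\dots,f_i^n\pi$ with $\min\pi_i=m$ and $n=\pi_i(1)-m$. The endpoints along such a string are $\pi(1),\pi(1)-\alpha_i,\dots,\pi(1)-n\alpha_i$. The map $\nu\mapsto s_i\nu+m\alpha_i$ reverses this list. ∎

### The weight attached to a dominant path

For $\pi\in B$, let
$$J_\pi(t)=\{i\in\hat I:\pi_i(t)=0\}$$
be the set of walls containing $\pi(t)$. It is a proper subset of $\hat I$, since $\pi(t)$ has level $1+t\ell>0$. Note that $J_\pi(0)=I$.

Call a subdivision $0=t_0<\dots<t_n=1$ *adapted* to $\pi$ if each $\pi_i$ has constant sign ($+$, $0$ or $-$) on each open interval $(t_k,t_{k+1})$. For $\pi\in B^+$, choose one and put
$$T_\pi=T_{J_\pi(t_0)}T_{J_\pi(t_1)}\cdots T_{J_\pi(t_{n-1})}.$$
Adding a point $t\in(t_k,t_{k+1})$ inserts a factor $T_{J_\pi(t)}$ with $J_\pi(t)\subseteq J_\pi(t_k)$. By (3), this changes nothing. So $T_\pi$ depends only on $\pi$.

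Since $\pi(1)\in\hat P^+$, formula (2) gives a weight $\xi(\pi)\in\widehat W\pi(1)$ with
$$T_\pi e^{\pi(1)}=\operatorname{ch}D(\xi(\pi)).$$
It is determined as the lowest weight of this character. The first factor of $T_\pi$ is $T_I$, so the character is $W$-invariant. Thus $s_i\xi(\pi)\ge\xi(\pi)$ for $i\in I$, which means that $\xi(\pi)\in O_{\pi(1)}$.

**Proposition 3.** *For every $\eta\in O_\Lambda$,*
$$e^{\Lambda_0}\operatorname{ch}D(\eta)=\sum_{\pi\in B^+\cap B_\eta}\operatorname{ch}D(\xi(\pi)).$$

*Proof.* We let time run and discard paths as they leave the dominant chamber. Choose a subdivision adapted to all of the finitely many paths in $B_\eta$. Let $S_k$ be the set of paths in $B_\eta$ that are dominant on $[0,t_k]$, and put
$$F_k=\sum_{\pi\in S_k}T_{J_\pi(t_0)}\cdots T_{J_\pi(t_{k-1})}\,e^{\pi(1)}.$$
By (P2), $F_0$ is the left side of the proposition. By definition, $F_n$ is the right side. We show that $F_k=F_{k+1}$.

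Group the paths of $S_k$ by their restriction to $[0,t_k]$, and let $A$ be one of the classes. The sets $J_\pi(t_0),\dots,J_\pi(t_k)$ are the same for all $\pi\in A$; call the last one $J$. It suffices to show that $\chi(A)=T_J\,\chi(A\cap S_{k+1})$. This follows by subtracting the two identities below.

*(a) $T_J\,\chi(A)=\chi(A)$.* If $k=0$, then $J=I$ and $\chi(A)=e^{\Lambda_0}\operatorname{ch}D(\eta)$. This is $W$-invariant, because $D(\eta)$ is a finite-dimensional $\mathfrak g$-module and $W$ fixes $\Lambda_0$. If $k>0$, then $A=[\gamma]_{t_k}$ for any $\gamma\in A$, and Lemma 2 applies with $m=0$ to every $i\in J$.

*(b) $T_J\,\chi(A\setminus S_{k+1})=0$.* Let $\pi\in A\setminus S_{k+1}$. As the subdivision is adapted, some $\pi_j$ is negative throughout $(t_k,t_{k+1})$. By continuity $j\in J$, and by integrality of minima $\pi_j$ reaches $-1$. So there is a first time $\tau(\pi)>t_k$ at which some $\pi_i$ with $i\in J$ equals $-1$.

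Every path in $[\pi]_{\tau(\pi)}$ lies in $A$, leaves the dominant chamber immediately after $t_k$, and has the same value of $\tau$. Hence the sets $[\pi]_{\tau(\pi)}$ partition $A\setminus S_{k+1}$. By Lemma 2 with $m=-1$, the character of each part is killed by some $T_i$ with $i\in J$. It is therefore killed by $T_J=T_JT_i$. ∎

### Proof of Theorem 1

The graded character of a level-$k$ module $D(\xi)$, with $e^\delta$ recording the degree, is $e^{-k\Lambda_0}\operatorname{ch}D(\xi)$. So for $\eta\in O_\Lambda$, any level-$(\ell+1)$ flag of $D(\eta)$ gives
$$e^{\Lambda_0}\operatorname{ch}D(\eta)=\sum_\xi\,[D(\eta):D(\xi)]\operatorname{ch}D(\xi).\tag{4}$$
The characters $\operatorname{ch}D(\xi)$ are linearly independent, since each is $e^\xi$ plus terms of higher weight. Comparing (4) with Proposition 3 proves (1).

Let $X$ be the finite set of paths in $B^+$ that end at $\Phi$. A $\widehat W$-orbit contains at most one dominant weight, so
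$$X=\{\pi\in B^+:\xi(\pi)\in O_\Phi\}.$$
Choose $\eta_0\in O_\Lambda$ with $\iota(\pi)\preceq\eta_0$ for all $\pi\in X$. This is possible because the Bruhat order is directed, and each $W$-orbit in $\widehat W\Lambda$ has its greatest element in $O_\Lambda$. By (1), for every $\xi\in O_\Phi$,
$$\max_{\eta\in O_\Lambda}[D(\eta):D(\xi)]=[D(\eta_0):D(\xi)]=\#\{\pi\in X:\xi(\pi)=\xi\}.$$
The sum of these numbers over $\xi\in O_\Phi$ is $\#X$. By (P3), this equals $[V(\Lambda_0)\otimes V(\Lambda):V(\Phi)]$. ∎

## 4. Remarks and an example

**Monotonicity and stabilization.** By (1), $[D(\eta):D(\xi)]$ weakly increases with $\eta$ in the Bruhat order. All the maxima in Theorem 1 are attained at $\eta$ if and only if $\iota(\pi)\preceq\eta$ for every $\pi\in X$. They are therefore the limits along any increasing cofinal sequence in $O_\Lambda$, which is the form used in the applications in [JM, EM].

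**Other types.** The simply laced hypothesis was used only for the existence of flags. For any simple $\mathfrak g$, Proposition 3 shows that an expansion (4) exists, with unique nonnegative integer coefficients. If these coefficients are taken as the definition of $[D(\eta):D(\xi)]$, then (1) and Theorem 1 hold with the same proof.

**Example.** Take $\mathfrak g=\mathfrak{sl}_2$, $\alpha=\alpha_1$ and $\Lambda=\Lambda_0$. The orbit $\widehat W\Lambda_0$ is a chain $\nu_0\prec\nu_1\prec\cdots$, beginning with
$$\Lambda_0,\quad \Lambda_0+\alpha-\delta,\quad \Lambda_0-\alpha-\delta,\quad \Lambda_0+2\alpha-4\delta,\quad \Lambda_0-2\alpha-4\delta.$$
There are four dominant paths in $B_{\nu_4}$.

| Velocities | Turning times | $\pi(1)$ | $T_\pi$ | $D(\xi(\pi))$ |
|---|---|---|---|---|
| $\nu_0$ | none | $2\Lambda_0$ | $T_1$ | $D(2,0,0)$ |
| $\nu_1$ | none | $2\Lambda_0+\alpha-\delta$ | $T_1$ | $D(2,\alpha,-1)$ |
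| $\nu_3,\nu_2,\nu_1$ | $\frac13,\frac12$ | $2\Lambda_0+\alpha-2\delta$ | $T_1T_0$ | $D(2,\alpha,-2)$ |
| $\nu_3,\nu_2$ | $\frac13$ | $2\Lambda_0-2\delta$ | $T_1T_0$ | $D(2,2\alpha,-4)$ |

The last column lists the quotients of a level-$2$ flag of $D(\nu_4)=D(1,2\alpha,-4)$. Their dimensions add up to $1+3+3+9=16$, and the list agrees with the formula of [CSSW].
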